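\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\title[Incidences with translates of a hyperbola]{An asymptotically exact incidence bound for translates of a hyperbola in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite subset of a field of characteristic zero or $p>|A|^2$, and let $H$ be a set of at most $|A|^2$ translates of the hyperbola $xy=\lambda\neq0$. We prove that the number of incidences between $A\times A$ and $H$ is at most
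$$\tfrac12|A|^2+O\big(|A|^{16/15}|H|^{13/15}\log^{1/5}(2|H|)\big),$$
and describe all incidences apart from those in the error term. The constant $1/2$ is best possible, so the maximum number of incidences is determined asymptotically for $|A|^{1+\epsilon}\leqslant |H|\leqslant|A|^{14/13-\epsilon}$. The estimate beats the Szemer\'edi--Trotter bound, recently extended to positive characteristic, for $|A|^{1+\epsilon}\leqslant|H|\leqslant|A|^{4/3-\epsilon}$, with no assumption on $H$. Together with a companion estimate, it strengthens both bounds of a theorem of Rudnev and Wheeler. We also show that a bound $|A|^{2+o(1)}$ cannot hold in the whole range $|H|\leqslant|A|^2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field whose characteristic $p$ is odd, or else zero, in which case we write $p=\infty$. Fix a nonzero $\lambda\in\F$. A point $h=(a,b)\in\F^2$ stands both for the hyperbola $(x-a)(y-b)=\lambda$ and for the M\"obius transformation
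$$
h(x)=b+\frac{\lambda}{x-a}\,.
$$
For finite nonempty sets $A\subseteq\F$ and $H\subseteq\F^2$ we study the number of incidences
$$
\sigma(A,H):=|\{(x,y,a,b):\ x,y\in A,\ (a,b)\in H,\ (x-a)(y-b)=\lambda\}|\,.
$$
The notations $X\ll Y$ and $X=O(Y)$ mean that $|X|\leqslant CY$ for an absolute constant $C$. The symbols $\lesssim,\gtrsim$ also suppress logarithmic factors.

Trivially $\sigma(A,H)\leqslant|A||H|$. Here is the example to keep in mind. Let one half of $A$ be an arithmetic progression, and let the other half consist of translates of $\lambda/T$, where $T$ is a much shorter progression with the same difference. Sliding hyperbolae horizontally and vertically, one covers almost all of two of the four blocks of $A\times A$. This gives about $|A|^2/2$ incidences, with only a large constant times $|A|$ hyperbolae. We will see that one cannot do better even with polynomially more hyperbolae.

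Over the reals, the standard upper bound is of Szemer\'edi--Trotter type (see \cite{SST,PS}):
\begin{equation}\label{e:st}
\sigma(A,H)\ll |A|^{4/3}|H|^{2/3}+|H|\,.
\end{equation}
In positive characteristic, the first saving over the trivial bound was the qualitative theorem of Bourgain \cite{Bour}. Shkredov \cite{Sh} obtained explicit exponents when $H$ is a Cartesian product. Rudnev and Wheeler improved them and allowed a general $H$.

\begin{theorem}[Rudnev and Wheeler \cite{RW}]\label{t:rw}
Let $|A|<\sqrt p$ and $|H|>|A|$, with at most $M$ points of $H$ on any horizontal or vertical line. Then
\begin{align}
\sigma(A,H)&\ll |A|^{1/2}|H|+|A|^{6/5}|H|^{4/5}M_1^{1/10},\label{e:rw1}\\
\sigma(A,H)&\ll |A|^{3/4}|H|+|A|^{11/10}|H|^{17/20}\big(M_2^{1/10}+|H|^{1/15}\big).\label{e:rw2}
\end{align}
Here $M_1=M$ for $|H|\leqslant|A|^{3/2}$ and $M_1=|H|^{2/11}|A|^{8/11}$ otherwise, while $M_2=M$ for $|H|\leqslant|A|^{4/3}$ and $M_2=|H|^{3/22}|A|^{9/11}$ otherwise.
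\end{theorem}

The subject changed in 2026. Lewko \cite{Lew}, and independently Miao and Xie \cite{MX} over $\F_p$, proved the Szemer\'edi--Trotter theorem in positive characteristic, and Le Quang-Ham \cite{Le} gave a point-curve analogue. Zhi \cite{Zhi} and Makhul and Warren \cite{MW} have drawn consequences for M\"obius transformations and for curves of bounded degree. We therefore regard \eqref{e:st} as the bound to beat in every field, for $|A|<\sqrt p$. (It also drops out of Section \ref{s:mob}.)

Our main result is as follows.

\begin{theorem}\label{t:main}
Let $|A|<\sqrt p$, and suppose that at most $M$ points of $H$ lie on any horizontal or vertical line. Put $M_*=\min(M,|A|/2)$ and
$$
\E=|A|^{2/3}|H|+|A|^{16/15}|H|^{13/15}\log^{1/5}(2|H|)\,.
$$
Then
\begin{equation}\label{e:main}
\sigma(A,H)\;\leqslant\;2M_*\big(|A|-M_*\big)+O(\E)\;\leqslant\;\tfrac12|A|^2+O(\E)\,.
\end{equation}
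More precisely, there are a partition $A=A_0\sqcup A_1$ and a map $c:A_1\to\F$ such that all but $O(\E)$ incidences $(x,y,a,b)$ satisfy
\begin{equation}\label{e:str}
x\in A_1,\ y\in A_0,\ a=c(x)\qquad\text{or}\qquad x\in A_0,\ y\in A_1,\ b=c(y)\,.
\end{equation}
In addition,
\begin{equation}\label{e:second}
\sigma(A,H)\;\ll\;|A|^{1/2}|H|+|A|^{11/10}|H|^{4/5}M^{1/10}\,.
\end{equation}
In any field, the condition $|A|<\sqrt p$ can be dropped if one adds $|A|^{4/3}|H|p^{-1/3}$ to $\E$ and $|A|^{3/2}|H|p^{-1/2}$ to the right-hand side of \eqref{e:second}.
\end{theorem}

Estimate \eqref{e:main} supersedes \eqref{e:rw2}. Its error term is nontrivial once $|H|\geqslant|A|^{1/2+\epsilon}$, and is $o(|A|^2)$ up to $|H|=|A|^{14/13-\epsilon}$. For an arbitrary $H$ it saves a power over \eqref{e:st} when $|A|^{1+\epsilon}\leqslant|H|\leqslant|A|^{4/3-\epsilon}$. In \cite{RW} such an unconditional saving was obtained only over $\R$, and up to $|H|=|A|^{16/13-\epsilon}$. Estimate \eqref{e:second} lowers the exponent $6/5$ in \eqref{e:rw1} to $11/10$. It beats \eqref{e:st} whenever $|H|^4M^3\leqslant|A|^{7-\epsilon}$, so up to $|H|=|A|^{7/4-\epsilon}$ for bounded $M$.

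The first part of the next theorem shows that the main term in \eqref{e:main} is the true one. It is then natural to hope that $\sigma(A,H)\leqslant|A|^{2+o(1)}$ for all $|H|\leqslant|A|^2$. The second part shows that this is false.

\begin{theorem}\label{t:ex}
\textup{(i)} Let $1\leqslant L\leqslant M\leqslant N/2$ and $N\leqslant p$, with $L,M,N$ integers. There are a set $A\subseteq\F$ of size $N$ and a set $H$ of $2LM$ translates, at most $M$ on any horizontal or vertical line, each containing at least $\lfloor (N-M)/(L+1)\rfloor$ points of $A\times A$.

\textup{(ii)} Let $\lambda=\pm1$. There is an absolute $c_0>0$ and there are arbitrarily large sets $A\subset\R$, $H\subset\R^2$ with
$$
|H|\leqslant|A|^{2-c_0},\qquad\sigma(A,H)\geqslant|A|^{2+c_0}.
$$
Each of these examples also occurs in $\F_p$ for infinitely many primes $p>|A|^2$.
\end{theorem}

Thus the bound $(\frac12+o(1))|A|^2$ holds up to $|H|=|A|^{\theta}$ for a critical exponent $\theta$ with $14/13\leqslant\theta<2$. We do not determine $\theta$. Nor do we improve on \eqref{e:st} when $|H|\sim|A|^2$. For real unit circles a power saving in the corresponding range has been announced in \cite{OAI}, but we know of no analogue over $\F_p$.

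\smallskip
We end the introduction with an outline of the proof. As in \cite{Sh} and \cite{RW}, we compose hyperbolae and play the energy of the compositions against a bound for rich M\"obius transformations. For the latter we establish, in any characteristic, the estimate that Solymosi and Tardos \cite{ST} proved over $\C$. The argument is a second-order version of Lewko's polynomial method.

The exact main term comes from giving up the Cauchy--Schwarz iteration used in \cite{Bour,Sh,RW}. Instead, we count paths of length three in the incidence graph that avoid two degenerate turns, at which a pair of hyperbolae composes to a translation. The corresponding compositions have energy $\lesssim|H|^4$ whatever $H$ is. This rests on the link with the Minkowski distance found in \cite{RW}, and on the Guth--Katz type theorem of Pham, Shen, Tran and Xue \cite{PSTX}. So there are few such paths, and this forces the structure \eqref{e:str}.

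\section{Some applications}

We begin with the extremal problem itself.

\begin{cor}
Fix $\epsilon>0$ and let $N\to\infty$, with $N<\sqrt p$. Consider the maximum of $\sigma(A,H)$ over all $A\subseteq\F$, $H\subseteq\F^2$ with $|A|=N$ and $|H|\leqslant n$.

\textup{(a)} If $n/N\to\infty$ and $n\leqslant N^{14/13-\epsilon}$, the maximum is $(\frac12+o(1))N^2$.

\textup{(b)} Let $N^{1/15+\epsilon}n^{13/15}\leqslant M\leqslant N/2$ and $n/M\to\infty$. If $H$ is allowed at most $M$ points on any horizontal or vertical line, the maximum is $(2+o(1))M(N-M)$.
\end{cor}

\begin{proof}
In both cases $n\leqslant N^{14/13}$, so $\E\ll N^{16/15}n^{13/15}\log^{1/5}N$. This is $o(N^2)$ in (a) and $o(MN)$ in (b), and the upper bounds follow from \eqref{e:main}. For the lower bounds apply Theorem \ref{t:ex}(i) with $L\to\infty$ slowly, taking $M=\lfloor N/2\rfloor$ in (a).
\end{proof}

A hyperbola is \emph{$k$-rich} if it contains at least $k$ points of $A\times A$. The Szemer\'edi--Trotter bound for the number of $k$-rich translates is $O(|A|^4/k^3)$.

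\begin{cor}
Let $|A|<\sqrt p$ and $k\geqslant2$. The number $n_k$ of $k$-rich translates satisfies
$$
n_k\ll\frac{|A|^2}{k}+\frac{|A|^8}{k^{15/2}}\log^{3/2}(2|A|)\,.
$$
If $k\geqslant|A|^{12/13+\epsilon}$, then $n_k\leqslant(\frac12+o(1))|A|^2/k$, and this is best possible for $k=o(|A|)$.
\end{cor}

\begin{proof}
Two points lie on at most two translates, so $n_k\ll|A|^4/k^2$. This suffices when $k\ll|A|^{2/3}$. For larger $k$, apply \eqref{e:main} to the set of $k$-rich translates. The term $|A|^{2/3}n_k$ is absorbed by the lower bound $kn_k$ for the number of incidences, and the first claim follows. If $k\geqslant|A|^{12/13+\epsilon}$, it gives $n_k\ll_\epsilon|A|^{14/13-\epsilon}$, so $\E=o(|A|^2)$. For sharpness take $M=\lfloor|A|/2\rfloor$ and $L+1=\lfloor|A|/(2k)\rfloor$ in Theorem \ref{t:ex}(i).
\end{proof}

There is also an asymmetric estimate of sum-product type.

\begin{cor}
Let $A,B\subset\F$ be finite and nonempty, with $0\notin A$. Then
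$$
\max\big(|A+B|,\,|A^{-1}+B|\big)\gtrsim\min\big(\sqrt p,\ |A|^{15/16}|B|^{1/4}\big)\,.
$$
\end{cor}

\begin{proof}
Let $S=(A+B)\cup(A^{-1}+B)$, and assume that $|S|<\sqrt p$. For $\lambda=1$ we have $\sigma(S,B\times B)\geqslant|A||B|^2$. Since $M=|B|\leqslant|S|$, estimate \eqref{e:main} gives $\sigma(S,B\times B)\lesssim|S|^{16/15}|B|^{26/15}$.
\end{proof}

For $|A|^{1/4+\epsilon}\leqslant|B|\leqslant|A|^{3/4-\epsilon}$, the quantity $|A|^{15/16}|B|^{1/4}$ exceeds both the trivial bound $|A|$ and the bound $|A|^{3/4}|B|^{1/2}$ that comes from \eqref{e:st}.

\section{Incidence bounds for general M\"obius hyperbolae}\label{s:mob}

From now on we write
$$
N=|A|,\qquad K=1+N^2/p\,.
$$
For $g\in PGL_2(\F)$ let $i(g)=|\{x\in A:\,g(x)\in A\}|$, so that $g$ is $k$-rich if $i(g)\geqslant k$. For suitable $k$, the number of $k$-rich transformations was shown to be $O(N^7/k^5)$ in \cite{RW} and $O(N^6/k^4)$ in \cite{Zhi}. Both proofs fix a point and apply a point-line bound. We need the stronger estimate known over $\C$ \cite{ST}.

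\begin{theorem}\label{t:mob}
Let $k\geqslant400K$ be an integer. There are $O(N^6/k^5)$ $k$-rich M\"obius transformations, and $O(N^4/k^3)$ of them are translates of $xy=\lambda$.
\end{theorem}

The proof uses an auxiliary polynomial depending on a point and on the first two derivatives of a curve through it. The idea of adding a slope variable, with its own degree bound, is Lewko's \cite{Lew}. Our vanishing conditions are analogous to the radial vanishing in \cite{PSTX}.

We may assume that $\F$ is algebraically closed, that $\lambda=1$ (after a dilation), and that $k\leqslant N$. Let $\cR$ be the set of $k$-rich transformations, and put
$$
q=N^2/k^2\geqslant1,\qquad\rho=\lceil300q\rceil,\qquad\ell=\lfloor k/5\rfloor\geqslant k/6\,.
$$
The hypothesis on $k$ gives
\begin{equation}\label{e:par}
(2\ell+2)(\rho+1)<(k-1)\rho<p\,.
\end{equation}
We say that $F\in\F[x,y,s,u]$ has \emph{level at most $d$} if its degree is at most $\ell d$ in each of $x$ and $y$, and its total degree in $(s,u)$ is at most $d$. The derivation
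$$
\partial=\partial_x+s\,\partial_y+2su\,\partial_s+u^2\partial_u
$$
raises the level by at most one. For $g(z)=(\alpha z+\beta)/(\gamma z+\delta)$ define
$$
j_g(z)=\Big(z,\ g(z),\ g'(z),\ \frac{-\gamma}{\gamma z+\delta}\Big),\qquad F[g](z)=F(j_g(z))\,.
$$
Direct differentiation shows that $F[g]'=(\partial F)[g]$. Every point $(x_1,y_1,s_1,u_1)$ with $s_1\neq0$ equals $j_g(x_1)$ for exactly one $g$, namely
\begin{equation}\label{e:jet}
g(z)=y_1+\frac{s_1(z-x_1)}{1-u_1(z-x_1)}\,.
\end{equation}

\begin{lemma}\label{l:zero}
Let $F$ have level at most $\rho+1$, and let $g$ be a M\"obius transformation over an extension of $\F$. Then $F[g]=0$, provided that $(\partial^mF)(j_g(z_0))=0$ either

\textup{(a)} for all $0\leqslant m<\rho$, at $k-1$ distinct points $z_0$ that are not poles of $g$, or

\textup{(b)} for all $m\geqslant0$, at one such point.
\end{lemma}

\begin{proof}
The function $(\gamma z+\delta)^{(\ell+2)(\rho+1)}F[g](z)$ is a polynomial of degree at most $(2\ell+2)(\rho+1)$. If the derivatives of orders $0,\dots,t-1$ of a rational function vanish at a point, and $t\leqslant p$, then it has a zero of order at least $t$ there. In both cases, therefore, the polynomial has at least $(k-1)\rho$ zeros, counted with multiplicity. By \eqref{e:par} it vanishes.
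\end{proof}

\begin{lemma}\label{l:aux}
\textup{(i)} There is a nonzero $F$ of level at most $\rho$ with $F[g]=0$ for all $g\in\cR$.

\textup{(ii)} Let $f$ be irreducible, of level at most $\rho$. There is an $F$ of level at most $\rho+1$, not divisible by $f$, such that $F[g]=0$ for all $g\in\cR$ with $f[g]=0$.
\end{lemma}

\begin{proof}
(i) Require that $(\partial^mF)(x_0,y_0,s,u)=0$ in $\F[s,u]$ for all $(x_0,y_0)\in A^2$ and $m<\rho$. These polynomials have degree at most $2\rho-1$, so we have imposed at most $3N^2\rho^3$ linear conditions. The polynomials of level at most $\rho$ form a space of dimension at least
$$
(\ell\rho)^2\rho^2/2\geqslant k^2\rho^4/72>4N^2\rho^3.
$$
So there is a nonzero solution, and Lemma \ref{l:zero}(a) applies.

(ii) If $f\nmid\partial f$, take $F=\partial f$. Suppose then that $f\mid\partial f$, so that $f\mid\partial^mf$ for all $m$. Let $e\leqslant\rho$ be the degree of $f$ in $(s,u)$. If $e=0$, then $f\mid f_x+sf_y$ forces $f_x=f_y=0$, which is impossible for an irreducible polynomial over an algebraically closed field. So $e\geqslant1$.

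Call $(x_0,y_0)$ \emph{exceptional} if $f(x_0,y_0,s,u)$ is the zero polynomial. For such a point, Lemma \ref{l:zero}(b) gives $f[g]=0$ whenever $g(x_0)=y_0$. By \eqref{e:jet}, $f$ then vanishes on the dense part $\{s\neq0,\ x\neq x_0\}$ of the zero set of the irreducible polynomial
$$
(y_0-y)\big(1-u(x_0-x)\big)-s(x_0-x)\,.
$$
Hence $f$ is a scalar multiple of this polynomial, and so determines $(x_0,y_0)$. Thus there is at most one exceptional point.

We look for $F$ of level at most $\rho$ such that $f(x_0,y_0,s,u)$ divides $(\partial^mF)(x_0,y_0,s,u)$ for all nonexceptional $(x_0,y_0)\in A^2$ and all $m<\rho$. Among polynomials of degree at most $2\rho-1$ in $(s,u)$, the multiples of a nonzero polynomial of degree at most $e$ have codimension at most $2e\rho$. So there are at most $2eN^2\rho^2$ conditions. On the other hand, among polynomials of level at most $\rho$, the multiples of $f$ have codimension at least
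$$
(\ell\rho+1)^2\left(\binom{\rho+2}{2}-\binom{\rho+2-e}{2}\right)\geqslant\frac{ek^2\rho^3}{72}>4eN^2\rho^2.
$$
Hence some solution $F$ is not divisible by $f$. If $g\in\cR$ and $f[g]=0$, then $(\partial^mF)(j_g(x_0))=0$ for all $m<\rho$ at every nonexceptional point $(x_0,y_0)\in A^2$ on the graph of $g$. There are at least $k-1$ such points, so Lemma \ref{l:zero}(a) applies.
\end{proof}

To count the transformations annihilated by these polynomials, we work over $\K=\F(x)$ and regard the polynomials as elements of $\K[y,s,u]$. Let $\phi(g)$ consist of the last three coordinates of $j_g(x)$. Distinct $g\in PGL_2(\F)$ give distinct $\K$-points $\phi(g)$ of $\mathbb A^3$, and $F[g]=0$ means that $F$ vanishes at $\phi(g)$.

Embed $\mathbb A^3$ in $\PP^1\times\PP^2$, with $y$ in the first factor, and measure degrees of closures by the ample bundle $\mathcal O(\ell,1)$. The whole space has degree $3\ell$. A polynomial of level at most $d$ is a section of $\mathcal O(\ell,1)^{\otimes d}$. If it does not vanish on an irreducible variety $V$, then by B\'ezout's theorem \cite[Chapter 2]{Ful} it cuts out on $V$ a cycle of degree at most $d\deg V$, multiplicities included.

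\begin{lemma}\label{l:surf}
Let $f\notin\F[x]$ be irreducible, of level at most $\rho$, and let $V$ be the surface it defines over $\K$. Then $O(q^2\deg V)$ transformations $g\in\cR$ satisfy $f[g]=0$.
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{l:aux}(ii). By Gauss's lemma, $f$ is irreducible in $\K[y,s,u]$ and does not divide $F$ there. So the irreducible components $W$ of $\{f=F=0\}\subset\mathbb A^3_\K$ are curves. Let $R_W$ be the local ring of $\K[y,s,u]$ at $W$, and $\mu_W$ the length of $R_W/(f,F)$. Then
$$
\sum_W\mu_W\deg W\leqslant(\rho+1)\deg V\ll q\deg V\,.
$$
It remains to show that each $W$ contains $O(q\mu_W\deg W)$ points $\phi(g)$ with $g\in\cR$.

\emph{Case 1: some $\partial^mf$ or $\partial^mF$ does not vanish on $W$.} We use a device familiar from multiplicity estimates. The derivation $\partial$ extends to $R_W$. Let $I_t\subseteq R_W$ be the ideal generated by all $\partial^mf,\partial^mF$ with $m\leqslant t$. If $I_t=I_{t+1}$, then $I_t$ is stable under $\partial$, and the chain is constant from then on. By assumption the chain reaches $R_W$, so it increases strictly until it does, and $I_{\mu_W}=R_W$. Thus some $\partial^mf$ or $\partial^mF$ with $m\leqslant\mu_W$ does not vanish on $W$. It does vanish at each $\phi(g)\in W$ with $g\in\cR$, since $f[g]=F[g]=0$. By B\'ezout's theorem there are at most $(\rho+1+\mu_W)\deg W$ such points, as required.

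\emph{Case 2: all $\partial^mf$ and $\partial^mF$ vanish on $W$.} We may assume that $W$ contains some $\phi(g)$, and hence meets $\{s\neq0\}$. Let $Z\subseteq PGL_2$ be the closed set, defined over $\F$, given by $f[g]=F[g]=0$. Its irreducible components remain irreducible over every extension of $\F$.

By \eqref{e:jet}, $\phi$ is an isomorphism over $\K$ from the open set $U=\{\gamma x+\delta\neq0\}\subset PGL_2$ onto $\{s\neq0\}$. The set $U$ contains all $\F$-points, so it meets every component of $Z$. Since $\phi(Z\cap U)\subseteq\{f=F=0\}$, we get $\dim Z\leqslant1$. Lemma \ref{l:zero}(b), applied over $\overline\K$ with $z_0=x$, gives $\phi^{-1}(W)\subseteq Z$. Therefore $\phi^{-1}(W)=\Gamma\cap U$ for an irreducible curve $\Gamma\subseteq Z$ defined over $\F$.

Let $\overline\Gamma$ be the closure of $\Gamma$ in the space $\PP^3$ of matrices. The linear forms $\alpha x+\beta$ and $\gamma x+\delta$ have no common zero on $\overline\Gamma$ over $\overline\K$. Indeed, such a zero is a singular matrix. The singular matrices in $\overline\Gamma$ are finitely many and defined over $\F$, and no nonzero matrix over $\F$ annihilates the vector $(x,1)$. So the function $y=(\alpha x+\beta)/(\gamma x+\delta)$ has degree $\deg\overline\Gamma$ on $W$, and
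$$
\deg W\geqslant\ell\deg\overline\Gamma\,.
$$
Each $(x_0,y_0)\in A^2$ defines a plane $\alpha x_0+\beta=y_0(\gamma x_0+\delta)$ in $\PP^3$. At most two of these planes contain $\Gamma$, because three points determine a M\"obius transformation. Hence $(k-2)|\cR\cap\Gamma|\leqslant N^2\deg\overline\Gamma$, which gives $|\cR\cap\Gamma|\ll q\deg W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mob}]
Take $F$ from Lemma \ref{l:aux}(i). Each $g\in\cR$ satisfies $f[g]=0$ for some irreducible factor $f\notin\F[x]$ of $F$. These factors have level at most $\rho$, and their surfaces have total degree at most $3\ell\rho$. By Lemma \ref{l:surf},
$$
|\cR|\ll q^2\ell\rho\ll kq^3=N^6/k^5.
$$
Every translate $h$ of $xy=1$ satisfies $f[h]=0$ for $f=s+u^2$. The surface of $f$ has degree at most $6\ell$, so the number of $k$-rich translates is $O(kq^2)=O(N^4/k^3)$.
\end{proof}

\begin{cor}\label{c:w}
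Let $\nu\geqslant0$ be a finitely supported function on $PGL_2(\F)$, and put $S_1=\sum\nu(g)$, $S_2=\sum\nu(g)^2$. Then
\begin{equation}\label{e:w}
\sum_g\nu(g)i(g)\ll KS_1+N^{6/5}S_1^{3/5}S_2^{1/5}.
\end{equation}
Also, every set $H$ of translates satisfies
\begin{equation}\label{e:stp}
\sigma(A,H)\ll K|H|+N^{4/3}|H|^{2/3}.
\end{equation}
\end{cor}

\begin{proof}
Let $\Delta\geqslant400K$. Dyadic summation in Theorem \ref{t:mob} gives $\sum_{i(g)>\Delta}i(g)^2\ll N^6/\Delta^3$. By Cauchy--Schwarz, the sum in \eqref{e:w} is $O(\Delta S_1+S_2^{1/2}N^3\Delta^{-3/2})$. We may assume $S_1>0$, and take $\Delta=400K+(N^6S_2/S_1^2)^{1/5}$. Likewise $\sigma(A,H)\ll\Delta|H|+N^4/\Delta^2$, and here we take $\Delta=400K+(N^4/|H|)^{1/3}$.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:ex}}

Call a triple $(h_1,h_2,h_3)\in H^3$, with $h_j=(a_j,b_j)$, \emph{admissible} if $b_1\neq b_2$ and $a_2\neq a_3$. Let $\nu_H(g)$ be the number of admissible triples with $h_3h_2^{-1}h_1=g$. We use two energy bounds, Lemmas \ref{l:e2} and \ref{l:e3}, which are proved in the next section.

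\begin{proof}[Proof of Theorem \ref{t:main}]
Write $n=|H|$. We treat all sizes of $A$ at once, by setting
$$
\E=K^{1/3}N^{2/3}n+N^{16/15}n^{13/15}\log^{1/5}(2n)\,.
$$

We first prove the structural statement \eqref{e:str}. If $n>p$, then \eqref{e:stp} and the trivial bound give
$$
\sigma(A,H)\ll\min(K,N)\,n+N^{4/3}np^{-1/3}\ll K^{1/3}N^{2/3}n\,,
$$
and any partition will do. So let $n\leqslant p$. The statement does not involve $M$, and it passes from a set to any subset of comparable size. We may therefore add the reflections $(b,a)$ to $H$, and assume that $H$ is symmetric and $n\leqslant2p$.

For $x\in A$ and $a\in\F$, let $d(x,a)$ be the number of incidences $(x,y',a',b')$ with $a'\neq a$. By symmetry, $d(y,b)$ is also the number of incidences $(x',y,a',b')$ with $b'\neq b$. Summing over all incidences, define
$$
P=\sum_{(x,y,a,b)}d(x,a)\,d(y,b)\,.
$$
This is the number of triples of incidences $(x',y,h_1)$, $(x,y,h_2)$, $(x,y',h_3)$ with $(h_1,h_2,h_3)$ admissible. Such a triple is determined by $(h_1,h_2,h_3)$ and $x'$, and $h_3h_2^{-1}h_1(x')=y'\in A$. Hence, by \eqref{e:w} and Lemma \ref{l:e3},
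\begin{equation}\label{e:P}
P\leqslant\sum_g\nu_H(g)i(g)\ll Kn^3+N^{6/5}n^{13/5}\log^{3/5}(2n)\,.
\end{equation}

For each $x\in A$, choose $c(x)\in\F$ to minimise $d(x,\cdot)$. Put $\tau=(1+P/N)^{1/3}$ and
$$
A_1=\{x\in A:\ d(x,c(x))\leqslant\tau\},\qquad A_0=A\setminus A_1\,.
$$
We discard three kinds of incidences.

\begin{enumerate}
\item Those with $x,y\in A_0$. Each contributes more than $\tau^2$ to $P$, so there are at most $P/\tau^2\leqslant\tau N$ of them.

\item Those with $x\in A_1$ and $a\neq c(x)$, or with $y\in A_1$ and $b\neq c(y)$. By the definition of $A_1$, there are at most $2\tau N$ of them.

\item Those with both $a=c(x)$ and $b=c(y)$. Let $N_t=|\{x\in A:\,x-c(x)=t\}|$. An incidence of this kind with $x-a=t$ has $y-c(y)=\lambda/t$. Given $t$, it is determined by $(a,b)$, and also by $(x,y)$. So the number of these incidences is at most
$$
\sum_{t\neq0}\min\big(n,\,N_tN_{\lambda/t}\big)\leqslant n^{1/2}\sum_{t\neq0}\big(N_tN_{\lambda/t}\big)^{1/2}\leqslant Nn^{1/2}.
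$$
\end{enumerate}

In total we have discarded $O(N^{2/3}P^{1/3}+Nn^{1/2})$ incidences, which is $O(\E)$ by \eqref{e:P}. An incidence with $x,y\in A_1$ is of the second or third kind. So each remaining incidence has exactly one of $x,y$ in $A_1$, and satisfies \eqref{e:str}.

Now return to the original set $H$. Given $x\in A_1$, an incidence with $a=c(x)$ and $y\in A_0$ is determined by $y$. It is also determined by $b$, for which there are at most $M$ choices. The other alternative in \eqref{e:str} is counted in the same way. Thus
$$
\sigma(A,H)\leqslant2\big(N-|A_0|\big)\min\big(M,|A_0|\big)+O(\E)\,.
$$
With $m=\min(M,|A_0|)$, the first term is at most $2m(N-m)\leqslant2M_*(N-M_*)$. This proves \eqref{e:main}.

Finally, let $r(g)$ be the number of pairs $(h_1,h_2)\in H^2$ with $h_2^{-1}h_1=g$. As in \cite{RW}, apply Cauchy--Schwarz in the variable $y$. By \eqref{e:w} and Lemma \ref{l:e2},
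$$
\sigma(A,H)^2\leqslant N\sum_gr(g)i(g)\ll KNn^2+N^{11/5}n^{8/5}M^{1/5}.
$$
This gives \eqref{e:second}, with the stated extra term for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
(i) Let $k=\lfloor(N-M)/(L+1)\rfloor$, and consider the subsets
$$
T=\{1,\dots,k\},\qquad B=\{0,\dots,M-1\},\qquad B'=\{M,\dots,M+L-1\}
$$
of $\F$. The set $(B+T)\cup(B'+\lambda/T)$ has at most $M+k+Lk\leqslant N$ elements. Let $A$ be any set of size $N$ containing it, and let $H=(B\times B')\cup(B'\times B)$. The sets $B,B'$ are disjoint, so $|H|=2LM$, with at most $M$ points on any horizontal or vertical line. A translate $(a,b)\in B\times B'$ contains the $k$ points $(a+t,b+\lambda/t)$, $t\in T$. The translate $(b,a)$ contains their reflections.

(ii) We use the number fields with which Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} disproved the sum-product conjecture over $\R$. In a totally real field of degree $d$, let $B^+(X)$ be the set of algebraic integers all of whose conjugates have absolute value at most $X$. Let $B^\times(Y)$ be the set of units all of whose conjugates have absolute value in $[e^{-Y},e^Y]$. By \cite[Section 3, in particular Lemmas 3.3 and 3.5]{BSSZ}, there are an absolute constant $C\geqslant1$ and totally real fields of arbitrarily large degree $d$ such that, for all $X,Y\geqslant1$,
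$$
(X/C)^d\leqslant|B^+(X)|\leqslant(CX)^d,\qquad|B^\times(Y)|\geqslant Y^{d-1}/C^d.
$$
Let $d\geqslant2$. Put $G=(2C^2)^d$, $Y=C^2(2C^2)^6$, $X=e^Y$, and
$$
T=B^\times(Y),\qquad B=B^+(X),\qquad A=B^+(2X)\,.
$$
Then $|A|\geqslant|T|\geqslant G^3$ and $|B|\geqslant|A|/G$. Every translate $(a,b)\in B\times B$ contains the points $(a+t,b+\lambda/t)\in A\times A$, $t\in T$. Choose $H\subseteq B\times B$ of size $\lceil|A|^2/G^2\rceil$. Then
$$
|H|\leqslant|A|^2/G,\qquad\sigma(A,H)\geqslant|T||H|\geqslant G|A|^2.
$$
Since $|A|\leqslant(2CX)^d$ and $X$ is an absolute constant, $G\geqslant|A|^{c_0}$ for an absolute $c_0>0$.

To pass to $\F_p$, take a prime $p$ that splits completely in the field, and reduce modulo a prime ideal above it. For large $p$ the reduction is injective on $A$, which contains $B$, and it preserves incidences.
\end{proof}

\section{Energy bounds for compositions of translates}

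In this section we may again assume that $\F$ is algebraically closed and $\lambda=1$. Let $n=|H|$. The first lemma is from \cite{RW}, following \cite{Sh}, and we include the short proof.

\begin{lemma}\label{l:e2}
If at most $M$ points of $H$ lie on any horizontal or vertical line, then $\sum_gr(g)^2\leqslant3Mn^2$.
\end{lemma}

\begin{lemma}\label{l:e3}
For every $H$ with $n\leqslant2p$, one has $\sum_g\nu_H(g)^2\ll n^4\log^3(2n)$.
\end{lemma}

For comparison, the bound in \cite{RW} for the energy of all triples is $O(M^2n^3+n^{13/3})$. The restriction to admissible triples is what removes the dependence on $M$.

\begin{proof}[Proof of Lemma \ref{l:e2}]
Put $w=b_1-b_2$. If $w=0$, then $h_2^{-1}h_1$ is a translation. There are at most $Mn$ such pairs, and always $r(g)\leqslant n$, so translations contribute at most $Mn^2$. If $w\neq0$, then
$$
h_2^{-1}h_1(x)=a_2+\frac1w-\frac{w^{-2}}{x-a_1+1/w}\,.
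$$
This map leaves at most two possibilities for $(w,a_1,a_2)$. So $r(g)\leqslant2M$, and these maps contribute at most $2Mn^2$.
\end{proof}

Let $D(h,h')=(a-a')(b-b')$ denote the Minkowski distance, in isotropic coordinates. For $E\subset\F^2$, put
$$
Q(E)=|\{(h_1,h_1',h_2,h_2')\in E^4:\ D(h_1,h_1')=D(h_2,h_2')\neq0\}|\,.
$$
The following lemma is proved in Section \ref{s:mink}.

\begin{lemma}\label{l:Q}
If $n\leqslant2p$, then $H$ can be partitioned into $J\ll\log(2n)$ sets $H_1,\dots,H_J$ with $Q(H_i)\ll|H_i|^3\log(2n)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:e3}]
We adapt the reduction to distances from \cite{RW}. For an admissible triple, put
$$
v=a_2-a_3\neq0,\qquad w=b_1-b_2\neq0,\qquad\kappa=1+vw\,.
$$
With $z=x-a_1$, the composition $g=h_3h_2^{-1}h_1$ is $g(x)=b_3+(wz+1)/(\kappa z+v)$. That is,
$$
g(x)=b_3+\frac w\kappa+\frac{\kappa^{-2}}{x-a_1+v/\kappa}\quad(\kappa\neq0),\qquad
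g(x)=b_3-w-w^2(x-a_1)\quad(\kappa=0).
$$
Give the triple the \emph{label} $(\kappa,\,a_1-v/\kappa,\,b_3+w/\kappa)$ in the first case, and $(w,\,b_3+w^2a_1)$ in the second. Each $g$ arises from at most two labels. So it suffices to count pairs of admissible triples with the same label.

\emph{The case $\kappa=0$.} By Cauchy--Schwarz, at the cost of a factor $n$ we may assume that the two triples share $h_3$. Equality of labels gives $w=w'$ and $a_1=a_1'$. Also $v=v'=-1/w$, so $a_2=a_2'$. Now $h_1,h_2',h_3$ determine $v=a_2'-a_3$, hence $w$, hence
$$
h_2=(a_2',\,b_1-w),\qquad h_1'=(a_1,\,b_2'+w)\,.
$$
This case therefore contributes at most $n^4$.

\emph{The case $\kappa\neq0$.} Use the partition from Lemma \ref{l:Q}. By Cauchy--Schwarz, at the cost of a factor $J^2n$ we may assume that the two triples share $h_2$, and that $h_1,h_1'\in H_i$ and $h_3,h_3'\in H_j$ for some $i,j$. Equality of labels then reads
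\begin{equation}\label{e:sys}
\begin{gathered}
vw=v'w',\\
\kappa(a_1-a_1')=v-v'=a_3'-a_3,\qquad\kappa(b_3-b_3')=w'-w=b_1'-b_1\,.
\end{gathered}
\end{equation}
By admissibility, $v=v'$ if and only if $w=w'$. In that event the two triples coincide, which gives at most $n|H_i||H_j|$ solutions.

Otherwise all the differences in \eqref{e:sys} are nonzero, and
$$
D(h_1,h_1')=D(h_3,h_3')\neq0\,.
$$
By Cauchy--Schwarz, there are at most $(Q(H_i)Q(H_j))^{1/2}$ such quadruples. A quadruple determines $\kappa$, $\delta_1=v-v'$ and $\delta_2=w'-w$. Then $(v,w)$ lies on the irreducible conic $vw=\kappa-1\neq0$, and on the line $\delta_2v-\delta_1w=\delta_1\delta_2$. So there are at most two choices for $h_2$.

Altogether, this case contributes at most
$$
J^2n\sum_{i,j}\Big(n|H_i||H_j|+2\big(Q(H_i)Q(H_j)\big)^{1/2}\Big)\ll J^2n^4\log(2n)\,,
$$
which proves the lemma.
\end{proof}

\subsection{Counting equal Minkowski distances}\label{s:mink}

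We rely on the following form of the Guth--Katz theorem \cite{GK}.

\begin{theorem}[\cite{Kol,PSTX}]\label{t:gk}
Let $\mathcal L$ be a set of $m<p^2/6$ lines in $\F^3$, of which $O(\sqrt m)$ lie in any plane or quadric. For every $k\geqslant2$, the number of points on at least $k$ lines of $\mathcal L$ is $O(m^{3/2}/k^2+m/k)$.
\end{theorem}

For $k\geqslant3$ this is the rich-point theorem of Pham, Shen, Tran and Xue \cite[Theorem 1.4 and Corollary 1.5]{PSTX}. For $k=2$ it is due to Koll\'ar \cite[Corollary 40]{Kol}. He states it over finite fields, and the general case follows by specialising the finitely many coordinates involved.

The reflected family of Elekes--Sharir lines \cite{ES} and the dyadic decomposition below are also used in \cite{PSTX}. We give the deduction in full, since we need it in an arbitrary field.

\begin{proof}[Proof of Lemma \ref{l:Q}]
Split $H$ into $O(1)$ sets of size at most $p/3$. Split each of these into $O(\log(2n))$ parts, by grouping its horizontal lines according to the dyadic size of their number of points. In a resulting part $E$, every occupied horizontal line has between $2^j$ and $2^{j+1}$ points, for some $j$. So every vertical line has at most $|E|/2^j$ points. In particular, the maximum numbers of points of $E$ on a horizontal and on a vertical line have product at most $2|E|$.

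For $h=(a,b)$ and $\bar h=(\bar a,\bar b)$ in $E$, define a line in $(t,\xi,\eta)$-space by
$$
l(h,\bar h)=\{(t,\ \bar b-ta,\ t\bar a-b):\ t\in\F\}\,.
$$
These are $|E|^2<p^2/6$ distinct lines. If $D(h_1,h_1')=D(h_2,h_2')\neq0$, then $l(h_1,h_2)$ and $l(h_1',h_2')$ are distinct, and they meet at $t=(b_2-b_2')/(a_1-a_1')\neq0$. A point with $t\neq0$ lies on at most $|E|$ of the lines, since the point and $h$ determine $\bar h$.

The plane $\alpha\xi+\beta\eta+\gamma t+\delta=0$ contains $l(h,\bar h)$ exactly when
$$
\alpha\bar b-\beta b+\delta=0,\qquad\beta\bar a-\alpha a+\gamma=0\,.
$$
If $\alpha\beta\neq0$, then $h$ determines $\bar h$. If exactly one of $\alpha,\beta$ vanishes, then one of $h,\bar h$ is confined to a horizontal line and the other to a vertical line. If both vanish, there are no solutions. So a plane contains at most $2|E|$ of the lines, and a reducible quadric at most $4|E|$.

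For irreducible quadrics we work in $\PP^3$. For a fixed $h$, all lines $l(h,\bar h)$ meet two skew lines: the line $\{t=0,\ \eta=-b\}$, and the line at infinity formed by the directions with $\xi=-at$. Those lines $l(h,\bar h)$ that pass through a given point are therefore coplanar. So an irreducible cone contains at most two of them for each $h$, and at most $2|E|$ lines in all.

If a smooth quadric contains five lines $l(h,\bar h)$ with the same $h$, then three of them belong to one ruling, and the quadric contains both skew lines. It contains at most two lines in the plane $t=0$ and at most two at infinity, so this happens for at most four $h$. Hence a smooth quadric contains at most $8|E|$ of the lines.

Theorem \ref{t:gk} now applies, and counting pairs of lines through points with $t\neq0$ gives
$$
Q(E)\ll\sum_{k=2}^{|E|}k\left(\frac{|E|^3}{k^2}+\frac{|E|^2}{k}\right)\ll|E|^3\log(2n)\,.
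$$
This proves the lemma, and completes the proof of Theorem \ref{t:main}.
\end{proof}

\end{document}
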